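# Absence of a frozen phase in the large-deviation analysis of the many-body localization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biroli, Hartmann and Tarzia located the many-body localization (MBL) transition of the random mixed-field Ising chain from the fractional moments of its Hilbert-space propagator. Data for up to 17 spins and an analogy with directed polymers led them to a frozen regime, delocalized by a few rare resonances, which ends at a disorder $W_c\approx10.5$. We study their observables in the thermodynamic limit, with no assumption on level statistics. We prove that the polymer-like freezing does not occur at any disorder, and that the annealed exponent defining $W_c$ strictly exceeds the typical one. We then prove that decay of the *typical* transmission already implies that the infinite chain remembers its initial state at all times. This gives a strictly sharper criterion for localization. Finally, we solve the problem exactly for independent spins. They are localized at any disorder, yet their typical and annealed exponents vanish at $W\approx5.9$ and $W\approx13.1$.

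## I. Introduction

The disorder strength at which an interacting spin chain stops thermalizing is still unknown. MBL at strong disorder has been proved assuming limited level attraction [1–3], and unconditionally for chains with very weak links [3]. These proofs do not locate the transition. For the standard mixed-field Ising chain, spectral statistics give $W\approx3.5$–$4$ [4], while recent simulations of the dynamics of up to 30 spins give $5.5(5)$ [5].

Biroli, Hartmann and Tarzia (BHT) [6] obtained a much larger value. They summed $|G_{0,t}|^\beta$ over the configurations $t$ far from an initial configuration $0$, and read the sum as the partition function of a directed polymer at inverse temperature $\beta$. On a tree, such a polymer freezes onto a few paths at the minimum $\beta_\star$ of the annealed free-energy, and the height of that minimum gives the typical growth rate [7]. BHT adopted this property as a working hypothesis for the spin chain. They found a frozen but delocalized regime for $4.3\lesssim W\lesssim10.5$, and left open whether it survives at large sizes. The method has since been applied to the XXZ chain, in the spin and Anderson bases [8]. Fractional moments have also been used for a constrained chain whose Hilbert-space graph really is a tree [9].

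There are reasons to doubt the analogy on the hypercube. Perturbative arguments and numerics show that even localized eigenstates occupy exponentially many configurations [10, 11], as is already the case for independent spins [12]. Here we prove non-perturbative statements of this kind for the propagator and derive their consequences for the transition. The starting idea comes from quantum chaos: a vector left invariant by a propagator with small matrix elements cannot be concentrated [13, 14].

Section II defines the observables, Sec. III solves a benchmark, and Sec. IV treats the interacting chain. Section V lists open problems. The longer proofs are in the appendices.

### A. Summary of the main results

1. **There is no frozen phase** (Theorem 2). For every $\beta<2$, exponentially many configurations contribute to the transmission, at any disorder. This answers BHT's question about their regime III in the negative.
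2. **The working hypothesis fails** (Theorem 3). The annealed exponent exceeds the typical one by an amount that stays finite in the thermodynamic limit.
3. **Typical samples suffice to establish localization** (Theorem 4). If the typical transmission decays, the spin autocorrelation of the infinite chain stays bounded away from zero. The point where the annealed exponent vanishes therefore lies inside the localized phase.
4. **Neither exponent detects delocalization** (Theorem 1). Both are positive over a wide range of disorder for independent spins.

These results are unconditional. A converse of item 3 at strong disorder (Theorem 5) assumes limited level attraction. We do not determine the critical disorder of the interacting chain, and we do not prove that it is finite.

## II. The model and the key observables

We consider $n$ spins with

$$H=\sum_{i<j}\Delta_{ij}\sigma_i^z\sigma_j^z+\sum_i\left(h_i\sigma_i^z+\sigma_i^x\right),\qquad |h_i|\le W,\quad \sum_j|\Delta_{ij}|\le J. \tag{1}$$

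BHT take uniform fields and nearest-neighbor couplings in $[0.8,1.2]$, so $J=2.4$. Sections IV A–D hold in any dimension and for any distribution of the couplings obeying (1).

Let $N_t$ be the Hamming distance between $|t\rangle$ and the initial configuration $|0\rangle$. Write $G(z)=(H-z)^{-1}$ and $G_{0,t}=\langle t|G(E)|0\rangle$, with $E$ real and not an eigenvalue. The transmission to distance $\ell=xn$ is

$$\mathcal T(\beta)=\sum_t|\chi_t|^\beta\equiv\|\chi\|_\beta^\beta,\qquad \chi_t=w_tG_{0,t},\qquad w_t=e^{-\lambda|N_t-\ell|}. \tag{2}$$

The *equator* is $x=1/2$. The quenched and annealed free-energies are

$$\phi_{\rm q}(\beta)=\frac{\langle\ln\mathcal T(\beta)\rangle}{\beta\ell},\qquad \phi_{\rm ann}(\beta)=\frac{\ln\langle\mathcal T(\beta)\rangle}{\beta\ell}. \tag{3}$$

Let $\beta_\star$ minimize $\phi_{\rm ann}$ on $[\beta_{\min},2]$, where $\beta_{\min}>0$ is fixed and small. We compare the exponents

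$$\gamma_{\rm ann}=\limsup_{n\to\infty}2\phi_{\rm ann}(\beta_\star),\qquad \gamma_{\rm typ}=\inf\{g:\ {\rm Prob}[\mathcal T(2)>e^{g\ell}]\to0\}. \tag{4}$$

BHT's hypothesis is that they coincide, and their $W_c$ is the zero of $\gamma_{\rm ann}$ at the equator.

Memory is measured by the averaged autocorrelation at time $s$,

$$q_n(s)=\Big\langle\frac1n\sum_i\langle0|\sigma_i^z(s)\sigma_i^z|0\rangle\Big\rangle. \tag{5}$$

We call the chain *localized* if $\liminf_{s\to\infty}\liminf_{n\to\infty}q_n(s)>0$. We assume that $E_0=\langle0|H|0\rangle$ satisfies $\langle E_0^2\rangle=O(n)$. This holds for a uniformly random $|0\rangle$ and for BHT's mid-spectrum choice.

Our definitions differ from BHT's in two respects.

*The shell.* BHT use the sharp shell $\lambda=\infty$, whose transmission we call $\mathcal T^\sharp_\ell$. We keep $\lambda\ge1$ finite, but as large as desired. Put $A_\ell=\beta^{-1}\ln\mathcal T^\sharp_\ell$. If $A_{\ell'}\le A_\ell+\lambda|\ell'-\ell|$ for all $\ell'$, then

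$$\mathcal T^\sharp_\ell\le\mathcal T\le(n+1)\mathcal T^\sharp_\ell,$$

and the two definitions have the same exponents.

Such shells are never far away. If $A_{\ell_0}\ge\max_\ell A_\ell-Kn$, the maximizer of $A_\ell-\lambda|\ell-\ell_0|$ has this property by the triangle inequality. It lies within $Kn/\lambda$ of $\ell_0$ and has $A_\ell\ge A_{\ell_0}$. The same remarks apply to averaged transmissions.

*The energy.* BHT set $E=0$. Theorems 2 and 3 hold for that choice and for any other. In Theorems 1, 4 and 5, $E$ is an independent centered Gaussian variable of variance $n$. This matches the energy width of $|0\rangle$ and still corresponds to infinite temperature. With this choice the poles of $G$ make $\langle\mathcal T(\beta)\rangle$ infinite for $\beta\ge1$, so $\beta_\star<1$.

Below, "with high probability" means with probability tending to one as $n\to\infty$.

## III. Benchmark case: Independent spins

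BHT tested their method on single-particle models. The simplest many-body test is $\Delta_{ij}=0$, with $h_i$ uniform in $[-W,W]$ and $|0\rangle$ uniformly random. A bar denotes the average over $h$.

Let $\Omega=\sqrt{1+h^2}$. The two eigenvectors of a spin have amplitudes of modulus $(u,v)$ and $(v,u)$ on its initial and flipped states. Here $u\ge v$, $u^2+v^2=1$ and $2uv=1/\Omega$. The autocorrelation is

$$q_n(s)=1-2\,\overline{\Omega^{-2}\sin^2\Omega s}\ \xrightarrow{\,s\to\infty\,}\ 1-\frac{\arctan W}{W}, \tag{6}$$

so the model is localized for every $W>0$.

**Theorem 1.** *Let $\Delta_{ij}=0$, $x=1/2$ and $e^\lambda\ge2\sqrt{1+W^2}$. As $n\to\infty$,*

$$\phi_{\rm ann}(\beta)\to\frac1\beta\ln\big(4\,\overline{\Omega^{-\beta}}\big)\qquad(0<\beta<1), \tag{7}$$

$$\phi_{\rm q}(\beta)\to\min_y\big[\,2\,\overline{\ln r_\beta(h,y)}-y\,\big]\qquad(\beta\ge1), \tag{8}$$

*where*

$$r_\beta(h,y)=u\,(u^\beta+e^{\beta y}v^\beta)^{1/\beta}+v\,(v^\beta+e^{\beta y}u^\beta)^{1/\beta}.$$

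*The limit (8) also holds in probability, without averaging. The limit (7) also holds for the sharp shell.*

The proof is in Appendix A.

Since $\overline{\Omega^{-\beta}}$ decreases with $\beta$, the exponent $\gamma_{\rm ann}$ changes sign when $4\,\overline{\Omega^{-1}}=1$. This gives

$$W=4\,{\rm arsinh}\,W,\qquad W_c^{\rm ann}\approx13.1. \tag{9}$$

The typical exponent is twice (8) at $\beta=2$. At $W=6$, the trapezoidal rule gives a minimum of about $-0.01$, attained near $e^y=3$. Its derivative with respect to $W$ is about $-0.10$. Hence

$$W_c^{\rm typ}\approx5.9. \tag{10}$$

The free-energy (8) is strictly decreasing in $\beta$, so nothing freezes. The two exponents are far apart: $\gamma_{\rm ann}\approx1.0$ where $\gamma_{\rm typ}=0$. At the two thresholds, the plateau (6) is already about $0.76$ and $0.89$.

The reason is that $\mathcal T(2)$ is not a normalized probability. The state $|0\rangle$ overlaps exponentially many eigenstates, and some of them lie exponentially close to $E$. The resulting enhancement can outweigh the exponentially small tails of localized eigenstates.

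BHT's thresholds for the interacting chain at $n=17$ are about $6$ and $10.5$. Their proximity to (10) and (9) suggests that much of the measured effect is single-spin physics, though it does not prove it.

## IV. Analysis of the interacting chain

### A. The short-time propagator

Set $\tau_0=1/[20(1+W+J)]$.

**Lemma 1.** *If $0\le\tau\le\tau_0$ and the configurations $t,t'$ differ by $d$ spins, then*

$$|\langle t'|e^{-iH\tau}|t\rangle|\le(1-\tau^2/4)^{n-d}(2\tau)^d. \tag{11}$$

*Proof.* Let $t_i=\pm1$ be the spins of $t$, and let $\nu_i=(1-t_i\sigma_i^z)/2$ project on a flip at $i$. Up to a constant,

$$H=\sum_i(\tilde h_i\sigma_i^z+\sigma_i^x)+4\sum_{i<j}\Delta_{ij}t_it_j\,\nu_i\nu_j,\qquad \tilde h_i=h_i+\sum_j\Delta_{ij}t_j .$$

Under the first sum, spin $i$ flips in time $s$ with an amplitude of modulus $|\sin\tilde\Omega_is|/\tilde\Omega_i\le s$, where $\tilde\Omega_i^2=1+\tilde h_i^2$. Since $\tilde\Omega_i\tau\le1/20$, its amplitude to be unflipped at time $\tau$ has modulus at most $a_0=1-0.49\tau^2$.

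Expand in the second sum with the Dyson series. At fixed interaction times, each term is a product of single-spin amplitudes with insertions of $\nu_i$. These obey the following bounds:

- A spin with $t'_i\ne t_i$ contributes at most $\tau$, with or without insertions.
- A spin with $t_i'=t_i$ and no insertion contributes at most $a_0$.
- A spin with $t'_i=t_i$ and some insertion contributes at most $\tau^2\le a_0$. It must flip before the first insertion and flip back after the last.

Assign each bond $i<j$ to site $i$. The terms containing at least one bond assigned to $i$ have total weight at most $e^{4J\tau}-1\le0.23$. The series is therefore bounded by $(a_0+0.23\tau^2)^{n-d}(1.23\tau)^d$, which implies (11). ∎

Every matrix element is thus exponentially small in $n$ after a time independent of $n$. This has no analogue on a tree of fixed connectivity.

### B. Absence of freezing

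**Theorem 2.** *Fix $1\le\beta_0<2$. There is $c>0$, depending only on $W+J$, $\lambda$ and $\beta_0$, such that for every size, sample, initial configuration and energy,*

$$\max_t|\chi_t|\le e^{-cn}\|\chi\|_\beta+e^{-\lambda\ell}\qquad(0<\beta\le\beta_0). \tag{12}$$

*For $\beta_0=1$ one may take $c=\frac14\min\{\tau_0,e^{-\lambda}/4\}^2$.*

*Proof.* We start from the identity

$$G(E)|0\rangle=e^{-i(H-E)\tau}G(E)|0\rangle+i\int_0^\tau e^{-i(H-E)s}|0\rangle\,ds, \tag{13}$$

with $\tau\le\min\{\tau_0,e^{-\lambda}/4\}$. The weights satisfy $w_t\le e^{\lambda d}w_{t'}$, where $d$ is the distance from $t$ to $t'$. They also satisfy $w_t\le e^{\lambda(N_t-\ell)}$. Lemma 1 then gives

$$|\chi_t|\le\sum_{t'}(1-\tau^2/4)^{n-d}(2\tau e^\lambda)^d\,|\chi_{t'}|+\tau e^{-\lambda\ell}.$$

Each coefficient is at most $e^{-n\tau^2/4}$, which proves the case $\beta_0=1$.

For $\beta_0>1$, let $p=\beta_0/(\beta_0-1)$. By Hölder's inequality the sum is at most

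$$\big[(1-\tau^2/4)^p+(2\tau e^\lambda)^p\big]^{n/p}\,\|\chi\|_{\beta_0}.$$

Because $p>2$, we can choose $\tau$ so small that $(2\tau e^\lambda)^p\le\tau^2/8$. The bracket is then at most $1-\tau^2/8$, so $c=\tau^2/(8p)$ works. Finally, $\|\chi\|_{\beta_0}\le\|\chi\|_\beta$ for $\beta\le\beta_0$. ∎

The last term of (12) is direct leakage from the source. It is harmless when $\|\chi\|_\beta\ge e^{cn-\lambda\ell}$. For large enough $\lambda$, this covers every growing transmission and any given finite decay rate. The Boltzmann weights of the polymer then satisfy

$$\frac{|\chi_t|^\beta}{\mathcal T(\beta)}\le2^\beta e^{-\beta cn}\qquad\text{for all }t. \tag{14}$$

BHT's configurational entropy $\Sigma=-\beta^2\phi_{\rm q}'$ is the mean Shannon entropy of these weights, divided by $\ell$. In every such sample, this entropy per unit length is at least $\beta c/x-O(1/n)$. **Freezing at an inverse temperature $\beta<2$ is therefore impossible.** By the remark on shells in Sec. II, sharp shells cannot be frozen throughout an interval of $x$ either.

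The constant $c$ vanishes as $\beta_0\to2$. At $\beta=2$ we have a bound relative to the total weight rather than to the weight of one shell.

**Proposition 1.** *Let $P_A$ project on a set $A$ of configurations. For an integer $m\ge1$, put $\epsilon=1/m+|A|e^{-n\tau_0^2/4m^2}$. Then every normalized eigenvector $\psi$, and the propagator, satisfy*

$$\|P_A\psi\|^2\le\epsilon,\qquad \|P_AG(E)|0\rangle\|\le\sqrt\epsilon\,\|G(E)|0\rangle\|+\tau_0. \tag{15}$$

*Proof.* Let $\Pi_j=e^{iHs_j}P_Ae^{-iHs_j}$, with $s_j=j\tau_0/m$ and $j=1,\dots,m$. By Lemma 1, $\|\Pi_j\Pi_k\|\le|A|e^{-n\tau_0^2/4m^2}$ for $j\ne k$. The operator $\sum_j\Pi_j$ has the same norm as the block matrix $(\Pi_j\Pi_k)_{jk}$, so its norm is at most $m\epsilon$.

Hence every vector $\varphi$ has $\|\Pi_j\varphi\|^2\le\epsilon\|\varphi\|^2$ for some $j$. For an eigenvector, $\|\Pi_j\psi\|=\|P_A\psi\|$. For the propagator, use (13) with $\tau=s_j$. ∎

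The infinite-time averaged distribution reached from $|0\rangle$ is a mixture of eigenvector distributions. No set of $e^{o(n)}$ configurations can therefore carry a finite fraction of it.

### C. The typical and annealed exponents

**Theorem 3.** *Suppose that $\beta_\star\le\beta_0$ for all large $n$, with $1\le\beta_0<2$. Let $c$ be as in Theorem 2. Then*

$$\gamma_{\rm typ}\le\max\{\gamma_{\rm ann},\,2c/x-2\lambda\}-(2-\beta_0)\,c/x. \tag{16}$$

*The same bound holds for $\limsup_n 2\phi_{\rm q}(2)$. In particular, at the equator,*

$$\gamma_{\rm typ}\le\gamma_{\rm ann}-g\quad\text{whenever }\gamma_{\rm ann}\ge-\lambda,\qquad g=2(2-\beta_0)c>0. \tag{17}$$

*Proof.* Let $B=\max\{\|\chi\|_{\beta_\star},e^{cn-\lambda\ell}\}$. Theorem 2 gives $\|\chi\|_\infty\le2e^{-cn}B$. Hence

$$\mathcal T(2)\le\|\chi\|_\infty^{2-\beta_0}\|\chi\|_{\beta_0}^{\beta_0}\le4e^{-(2-\beta_0)cn}B^2.$$

Moreover $\langle B^{\beta_\star}\rangle\le\langle\mathcal T(\beta_\star)\rangle+e^{\beta_\star(cn-\lambda\ell)}$. Markov's inequality now gives the bound on $\gamma_{\rm typ}$, and Jensen's inequality gives the bound on $\phi_{\rm q}$. Equation (17) follows because $4c\le1\le\lambda$. ∎

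The condition $\beta_\star<2$ is the one that defines BHT's regimes III and IV. In those regimes, typical samples never catch up with the annealed estimate.

### D. Memory of the initial state

For the Anderson model, the passage from fractional moments to dynamics uses an independent random energy on every site [15, 16]. Here there are only $O(n)$ random variables for $2^n$ sites. We use Lemma 1 instead. It shows that the energy distribution of $|0\rangle$ is too broad to be carried by a few exceptional unit windows of energy.

**Theorem 4.** *Let $P$ project on the configurations with $x_1n\le N_t\le x_2n$, where $0\le x_1<x_2$. Suppose that for some $a>0$, with high probability, $\|PG(E)|0\rangle\|\le e^{-an}$. Then*

$$\liminf_{n\to\infty}q_n(s)\ge1-2x_2\qquad\text{for every }s\ge0. \tag{18}$$

*In particular, if $\gamma_{\rm typ}<0$ at the equator, then*

$$\liminf_{n\to\infty}q_n(s)\ge\frac{|\gamma_{\rm typ}|}{2\lambda}\qquad\text{for every }s\ge0. \tag{19}$$

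The proof is in Appendix B. The hypothesis of (18) involves only BHT's sharp shells. It places no restriction on the size of the outliers, and their probability may vanish arbitrarily slowly.

Theorem 4 takes $n\to\infty$ at fixed time. There is also a bound at finite $n$ that is uniform in time. Let $\varphi_\alpha$ be the projections of $|0\rangle$ on the eigenspaces of $H$, and let $P_\ell$ project on the sharp shell. The proof of Theorem 2 with $\beta_0=1$ applies to $\varphi_\alpha$ with no source term. It gives $\|w\varphi_\alpha\|_2\le e^{-cn/2}\|w\varphi_\alpha\|_1$. Therefore

$$\sup_s\|P_\ell e^{-iHs}|0\rangle\|\le e^{-cn/2}\sum_\alpha\|w\varphi_\alpha\|_1=e^{-cn/2}\lim_{\beta\uparrow1}\frac{1-\beta}2\int\mathcal T(\beta)\,dE. \tag{20}$$

The integral runs over a bounded open interval containing the spectrum, and the equality follows by integrating near each pole. Without the factor $e^{-cn/2}$, this is the usual eigenfunction-correlator bound [16]. That bound is thus never exponentially sharp for the Hamiltonian (1).

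### E. A converse at strong disorder

De Roeck, Hannani and Huveneers [2] consider the chains

$$H=\sum_ih_i\sigma_i^z+\sum_I\varepsilon^{|I|}\xi_IW_I .$$

Here $I$ runs over intervals, and $W_I$ is a fixed Hermitian operator on $I$ of norm at most one. The variables $h_i,\xi_I$ are independent and uniform in $[0,1]$. This class contains mixed-field Ising chains, though not with BHT's distribution of couplings.

They assume *limited level attraction*: for every interval $I$ and every $\eta>0$, the restriction of $H$ to $I$ has two levels closer than $\eta$ with probability at most $C_0^{|I|}\eta^\nu$.

**Theorem 5.** *Fix $C_0$, $\nu$ and $\lambda$. If $\varepsilon$ is small enough and limited level attraction holds, these chains have $\gamma_{\rm typ}\le6\ln2-\lambda$ at the equator.*

The bound is negative for $\lambda\ge5$. Under this assumption, the typical transmission therefore does decay in interacting chains. The proof is in Appendix C.

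### F. The phase diagram

Take the Gaussian energy and $x=1/2$. Let $W_{\rm MBL}$, $W_c^{\rm typ}$ and $W_c^{\rm ann}$ be the smallest values above which, respectively, the chain is localized, $\gamma_{\rm typ}<0$, and $\gamma_{\rm ann}<0$.

Theorems 3 and 4 show that the chain is localized whenever $\gamma_{\rm ann}<g$. This includes a range of *positive* annealed exponents. Hence

$$W_{\rm MBL}\le W_c^{\rm typ}\le W_c^{\rm ann}. \tag{21}$$

The second inequality is strict if $0<W_c^{\rm ann}<\infty$ and $\gamma_{\rm ann}$ is continuous there. The whole window between $W_c^{\rm typ}$ and $W_c^{\rm ann}$ is localized. The signs $\gamma_{\rm typ}<0<\gamma_{\rm ann}$, which BHT read at finite size as announcing delocalization, imply localization if they persist at large $n$.

Our constant $g$ is very small, of order $10^{-5}$ at $W\approx10$. It establishes strictness but gives no numerical correction to the data at $n\le17$. The benchmark shows that the actual gap can be of order one.

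Equation (21) also removes the apparent conflict between the value $10.5$ of Ref. [6] and the dynamical estimate $5.5(5)$ of Ref. [5]. The former estimates an upper bound on the transition.

## V. Summary and outlook

We have shown that the freezing transition of directed polymers does not carry over to the Hilbert space of a transverse-field spin system. The annealed transmission gives a sufficient condition for localization, and the typical transmission gives a strictly better one. Neither condition is necessary.

Several questions remain open. Our bounds do not decide whether BHT's partially ergodic regime II survives. They also do not cover the XXZ chain, where configurations with few domain walls violate the analogue of Lemma 1.

Finally, renormalization-group arguments suggest that a sample is entirely thermal with a probability that decays only as a stretched exponential [17]. If so, such samples alone should make $\gamma_{\rm ann}$ positive at every disorder. We therefore conjecture that $W_c^{\rm ann}=\infty$ for the interacting chain, even if $W_{\rm MBL}$ is finite.

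## Appendix A: The free-energies of independent spins

Let $\psi_\alpha$ and $E_\alpha$ be the product eigenvectors and their energies. For a weighted $\ell^\beta$ seminorm with $\beta\ge1$, put

$$\rho_\alpha=|\psi_\alpha(0)|\,\|\psi_\alpha\|,\qquad R=\sum_\alpha\rho_\alpha .$$

We use the two seminorms $\|\varphi\|=|\varphi_t|$ and $\|\varphi\|=\|w\varphi\|_\beta$.

### 1. Upper bound

Except with probability $2^{1-n}$, no level lies within $4^{-n}$ of $E$. On the remaining event, each $1/|E_\alpha-E|$ has mean $O(n)$. The triangle and Markov inequalities give, with high probability,

$$\|G(E)|0\rangle\|\le n^2R. \tag{A1}$$

This holds for any Hamiltonian.

### 2. Isolated poles

Divide $[0,W]$ into $n^2$ equal bins. A *cell* specifies the bin of every $|h_i|$. It is *admissible* if no field lies in the first bin, which has probability $1-O(1/n)$.

**Lemma 2.** *Conditionally on an admissible cell, the set*

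$$S=\{E:\ |E|\le K\sqrt n+1,\ \|G(E)|0\rangle\|\ge R\}$$

*has length at least $n^{-7}$ with probability at least $1-2(1+W^2)/K^2-O(1/n)$.*

*Proof.* The functions $\ln u$ and $\ln v$ are 1-Lipschitz in $|h|$. For large $n$, each $\rho_\alpha$ is therefore within a factor 2 of its value $\hat\rho_\alpha$ at the center of the cell. Put $\hat R=\sum_\alpha\hat\rho_\alpha$. In the cell, each $\Omega_i$ has density $O(n^4)$. So does $E_\alpha-E_{\alpha'}$ for $\alpha\ne\alpha'$, since it equals $\pm2\Omega_i$ plus independent terms.

Draw $\alpha$ with probability $\hat\rho_\alpha/\hat R$. Then draw $E$ uniformly within a distance $n^{-7}\hat\rho_\alpha/\hat R$ of $E_\alpha$. Call the pair $(\alpha,E)$ *good* if

$$|E_\alpha|\le K\sqrt n\qquad\text{and}\qquad\sum_{\alpha'\ne\alpha}\frac{\rho_{\alpha'}}{|E_{\alpha'}-E|}\le n^6\hat R .$$

The signs of the fields are independent of $\alpha$, so the first condition fails with probability at most $(1+W^2)/K^2$. Truncating at $4^{-n}$ as above, the sum has mean $O(n^5\hat R)$. The second condition thus fails with probability $O(1/n)$.

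For a good pair, the pole $\alpha$ contributes at least $n^7\hat R/2$, so $E\in S$. For the same reason, no energy is good for two labels. At fixed fields, the probability of a good pair is therefore at most $n^7|S|/2$. Markov's inequality, applied to the probability of a bad pair, completes the proof. ∎

### 3. The annealed free-energy

For the seminorm $|\varphi_t|$, the sum $R$ equals $Q_t=\prod_{i\text{ flipped}}\Omega_i^{-1}$.

Boole's identity [16] states that, for $b_\alpha>0$, the set where $|\sum_\alpha b_\alpha/(E_\alpha-E)|>y$ has length $2\sum_\alpha b_\alpha/y$. Applying it separately to the positive and negative residues gives ${\rm Prob}_E(|G_{0,t}|>y)\le4Q_t/y$. Lemma 2, with a large fixed $K$, gives a lower bound. With $M=\overline{\Omega^{-\beta}}$ and $n$ large, we obtain

$$n^{-8}M^{N_t}\le\langle|G_{0,t}|^\beta\rangle\le\frac{4^\beta}{1-\beta}M^{N_t}\qquad(0<\beta<1).$$

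Since $e^{-\beta\lambda}\le M\le1$, we have $\sum_tw_t^\beta M^{N_t}\le2^nM^{n/2}$. The equator alone contributes $\binom n{n/2}M^{n/2}$. This proves (7). The lower bound is uniform in $\beta$, which justifies (9).

### 4. From a few energies to typical ones

Now use the seminorm $\|w\varphi\|_\beta$. The following covering argument adapts Lueker's treatment of random subset sums [18].

Set aside $k=2\lfloor n^{3/4}\rfloor$ spins. Apply Lemma 2, with $K=n^{1/8}$, to the other spins, whose quantities carry a prime. With high probability, there is an interval $I$ of any fixed length $L$, at a distance $O(n^{5/8})$ from zero, with $|S'\cap I|\ge n^{-8}$.

Group the $k$ spins in pairs. Pair $j$ has two eigenstates of energies $\pm Y_j$, where $Y_j$ is the difference of its two values of $\Omega$. Choose $L$ and $b>0$ so that the density of $2Y_j$ is at least $b$ on $[-L,L]$.

Define $S_0=S'$ and $S_j=S_{j-1}\cup(S_{j-1}+2Y_j)$. Let $A=S_{j-1}\cap I$ and $m=\min\{|A|,L-|A|\}$. The length of $(A+2Y_j)\cap(I\setminus A)$ is at most $m$. Its mean is at least $b|A|(L-|A|)\ge bLm/2$. It therefore exceeds $bLm/4$ with probability at least $bL/4$.

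After $O(\ln n)$ such successes, all but a fraction $1/n$ of $I$ is covered. With high probability this takes at most $\ln^2n$ pairs.

With high probability, a finite fraction of the remaining pairs have $L/8\le|Y_j|\le L/4$. Choose the signs of all the other pairs successively, so that their total stays bounded. Reversing the selected pairs one at a time sweeps the energy over a range of order $n^{3/4}$ on both sides of zero, in steps between $L/4$ and $L/2$.

The corresponding translates of $I$ cover $[-n^{2/3},n^{2/3}]$ with bounded overlap. The uncovered portions of these translates have total length $O(n^{-1/3})$. So, with high probability, some eigenstate $\psi_a$ of the $k$ spins satisfies $E-E_a\in S'$.

Taking the partial scalar product with $\psi_a$ gives

$$\langle\psi_a|G(E)|0\rangle=\psi_a(0)\,G'(E-E_a)|0'\rangle.$$

The left side is a sum over $2^k$ configurations, whose weights $w_t$ differ by at most $e^{\lambda k}$. Also $|\psi_a(0)|\ge e^{-O(k)}$. Hence, with high probability,

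$$\|\chi\|_\beta\ge e^{-O(k)}R'. \tag{A2}$$

### 5. The growth rate of $R$

For $0\le y\le\lambda$ we have $w_t\le e^{y(N_t-\ell)}$. The product structure then gives

$$R\le e^{-y\ell}\prod_ir_\beta(h_i,y). \tag{A3}$$

For the reverse bound, draw $\alpha$ with probability proportional to $|\psi_\alpha(0)|\,\|e^{yN}\psi_\alpha\|_\beta$. Then draw $t$ with probability proportional to $|e^{yN_t}\psi_\alpha(t)|^\beta$. Under this law the spins flip independently, with probabilities $\partial_y\ln r_\beta(h_i,y)$.

These probabilities are at most $1/2$ at $y=0$. They are at least $1/2$ at $y=\lambda$, because $u/v\le2\sqrt{1+W^2}\le e^\lambda$. The convex function in (8) thus has a minimizer in $[0,\lambda]$, at which the mean flip probability is $1/2$.

Fix this $y$ and any $\delta>0$. By the law of large numbers, at least half of the labels $\alpha$, by weight, put at least half of their weight on $|N_t-\ell|\le\delta n$. So $R$ is at least $\frac14e^{-2\lambda\delta n}$ times the right side of (A3). The same argument applies to $R'$. Together with (A1) and (A2), this proves (8) in probability.

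Finally, $|\ln\|\chi\|_\beta|$ is bounded by $O(n)+\ln(1+|E|)+|\ln{\rm dist}(E,{\rm spec}\,H)|$. Its second moment is thus $O(n^2)$, so the mean converges too. ∎

## Appendix B: From typical transmissions to dynamics

Let $F(z)=PG(z)|0\rangle$, and let $\mu$ be the energy distribution of $|0\rangle$. Constants $C$ do not depend on $n$, on the sample, or on the parameter $K\ge1$ used below.

*Step 1: the energy distribution is broad.* Lemma 1 gives $|\langle0|e^{-iHs}|0\rangle|\le e^{-ns^2/4}$ for $|s|\le\tau_0$. Integrating against the triangular function $1-|s|/\tau_0$ gives

$$\int{\rm sinc}^2\!\left[\tfrac{\tau_0}2(E-E')\right]d\mu(E')\le\frac1{\tau_0}\int e^{-ns^2/4}\,ds\le\frac C{\sqrt n}.$$

Every unit interval thus has $\mu$-weight at most $C/\sqrt n$. Consequently

$$\|F(E+i)\|^2\le\int\frac{d\mu(E')}{1+(E-E')^2}\le\frac C{\sqrt n}. \tag{B1}$$

*Step 2: leaving the real axis.* Put $\zeta(E)=\max\{0,\,a+n^{-1}\ln\|F(E)\|\}$. Since $\|F(E)\|\le1/{\rm dist}(E,{\rm spec}\,H)$, the set where $\zeta>a+y$ has length at most $2^{n+1}e^{-ny}$. Hence $\int_I\zeta^2\le C$ on every unit interval $I$.

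By hypothesis, the part of $[-2K\sqrt n,2K\sqrt n]$ where $\zeta>0$ has mean length $o(\sqrt n)$. By the Cauchy–Schwarz inequality, the integral of $\zeta$ over this window also has mean $o(\sqrt n)$.

The component of $F$ along any unit vector is a rational function with only real poles. The Poisson–Jensen inequality, applied along the direction of $F(E+i)$, gives

$$\frac1n\ln\|F(E+i)\|\le-a+\frac1\pi\int\frac{\zeta(E')\,dE'}{1+(E-E')^2}.$$

Let $\mathcal B$ be the set of energies $|E|\le K\sqrt n$ where $\|F(E+i)\|>e^{-an/2}$. Integrating over $\mathcal B$ gives

$$\frac a2|\mathcal B|\le\int_{|E'|\le2K\sqrt n}\zeta(E')\,dE'+C,$$

where $C$ accounts for $|E'|>2K\sqrt n$. Thus $\langle|\mathcal B|\rangle=o(\sqrt n)$.

*Step 3: the slab stays empty.* By (B1), the window $|E|\le K\sqrt n$ contributes at most $2K\sqrt n\,e^{-an}+C|\mathcal B|/\sqrt n$ to $\int\|F(E+i)\|^2dE$. The mean of this bound tends to zero.

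The second moment of $\mu$ is $E_0^2+n$. The remaining energies therefore contribute at most

$$\frac{4\pi(E_0^2+n)}{K^2n}+\frac4{K\sqrt n}.$$

Let $n\to\infty$ and then $K\to\infty$. With $\psi(s)=e^{-iHs}|0\rangle$, Plancherel's identity gives

$$\Big\langle\int_0^\infty e^{-2s}\|P\psi(s)\|^2ds\Big\rangle=\frac1{2\pi}\Big\langle\int\|F(E+i)\|^2dE\Big\rangle\to0. \tag{B2}$$

*Step 4: nothing crosses the slab.* Let $f(N)$ rise linearly from 0 at $N=\lceil x_1n\rceil$ to 1 at $N=\lfloor x_2n\rfloor$, and be constant elsewhere. The commutator $[H,f]$ connects only neighboring configurations inside the slab, with matrix elements $O(1/n)$. Hence $[H,f]=P[H,f]P$ and $\|[H,f]\|\le C$. Since $f(0)=0$,

$$\langle\psi(s)|f|\psi(s)\rangle\le C\int_0^s\|P\psi(s')\|^2ds'.$$

By (B2), the mean of the right side tends to zero. So does the probability that $N>x_2n$ at time $s$. As $q_n(s)$ is the mean of $1-2N/n$, this proves (18).

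*Proof of (19).* The relation $(E_0-E)G_{0,0}+\sum_{N_t=1}G_{0,t}=1$ implies $\gamma_{\rm typ}\ge-2\lambda$. Choose $0<\delta'<\delta<|\gamma_{\rm typ}|/4\lambda$, and set $x_1=\frac12-\delta$ and $x_2=\frac12-\delta'$. On this slab,

$$\|PG(E)|0\rangle\|\le e^{\lambda\delta n}\,\mathcal T(2)^{1/2},$$

which is exponentially small with high probability. Equation (18) gives the lower bound $2\delta'$. Letting $\delta'\to|\gamma_{\rm typ}|/4\lambda$ completes the proof. ∎

## Appendix C: Typical transmissions at strong disorder

We use Theorem 1 and Corollary 3 of Ref. [2]. Under limited level attraction and for small $\varepsilon$, they give a diagonalizing unitary $U$, a random set of sites $\mathcal R$, and positive constants $\kappa,\theta,C$ with the following properties.

- **(a)** $\mathcal R$ is a union of intervals. The event that $I$ is one of them depends only on the disorder in $I$, and has probability at most $\varepsilon^{\kappa|I|^\theta}$.
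- **(b)** Both $U\sigma_i^zU^\dagger$ and $U^\dagger\sigma_i^zU$ can be written as $\sum_{I\ni i}O_I$, with $O_I$ supported on $I$ and $\sum_I\varepsilon^{-\kappa|I\setminus(\mathcal R\cup\{i\})|}\|O_I\|\le C$.
- **(c)** For $i\notin\mathcal R$, the diagonal elements of $U^\dagger\sigma_i^zU$ differ from those of $\sigma_i^z$ by at most $C\varepsilon^\kappa$.

Call $i$ *regular* if neither $i$ nor its neighbors lie in $\mathcal R$. By (a), the total length of the intervals forming $\mathcal R$ has mean at most $n\sum_kk\varepsilon^{\kappa k^\theta}$ and variance $O(n)$. For small $\varepsilon$, at least $7n/8$ sites are therefore regular with high probability.

At a regular site, (b) shows that $U^\dagger\sigma_i^zU$ is within $C\varepsilon^\kappa$ of a single-site operator. That operator has norm close to one and, by (c), diagonal elements close to $\pm1$. Its off-diagonal elements must then be small. Hence

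$$\|U\sigma_i^zU^\dagger-\sigma_i^z\|=\|U^\dagger\sigma_i^zU-\sigma_i^z\|\to0$$

uniformly as $\varepsilon\to0$. Using (b) again, for small $\varepsilon$ we can write

$$U\sigma_i^zU^\dagger-\sigma_i^z=\sum_{I\ni i}O'_I,\qquad\sum_Ie^{\lambda|I\setminus\mathcal R|}\|O'_I\|\le\frac18. \tag{C1}$$

We now use an exponential weight, in the manner of Combes and Thomas [19]. For an eigenvector $\psi=U|\alpha\rangle$, with $\alpha_i=\pm1$, define

$$D=\frac12\sum_{i\text{ regular}}(1-\alpha_i\sigma_i^z),\qquad V=\frac12\sum_{i\text{ regular}}\alpha_i(U\sigma_i^zU^\dagger-\sigma_i^z).$$

Then $D\psi=V\psi$. By (C1), $\|e^{yD}Ve^{-yD}\|\le n/16$ for $0\le y\le\lambda$. Hence $\partial_y\ln\|e^{yD}\psi\|\le n/16$. Integrating in $y$ gives $|\psi(t)|\le e^{\lambda(n/16-D_t)}$, where $D_t$ is the value of $D$ on $|t\rangle$.

Since $D_0+D_t\ge N_t-n/8$ and $w_t\le e^{\lambda(N_t-n/2)}$, we obtain

$$w_t|\psi(0)\psi(t)|\le e^{-\lambda n/4}.$$

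For the seminorm $\|w\varphi\|_2$, this gives $R\le2^{3n/2}e^{-\lambda n/4}$. Equation (A1) then yields $\gamma_{\rm typ}\le6\ln2-\lambda$. ∎
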